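\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dd}{\partial}
\newcommand{\bd}{\bar\partial}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\curl}{\mathop{\rm curl}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\const}{{\rm const}}

\begin{document}
\begin{center}
{\LARGE On the Algebraic Curves of Bloch Functions for Purely Magnetic and Purely Electric 2D Periodic Operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grinevich, Mironov and Novikov conjectured that an algebraic curve in the Bloch--Floquet manifold of a smooth periodic self-adjoint 2D operator lies in a level of the energy, unless the problem reduces to one variable. We prove this for curves carrying a Baker--Akhiezer function, for three classes: the Pauli operator, the spinless magnetic operator and the operator $-\Delta+V$. The genus and the number of infinite points are arbitrary, and the curve may be singular or reducible. Suppose that the magnetic field is not a function of one variable. Then the spinless operator has no such curves at all. {\bf For the Pauli operator only the ground level is algebro-geometric}, and all its Baker--Akhiezer families are found. For $-\Delta+V$, one curve with nonconstant energy forces separation of variables.
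\end{abstract}

\section{Introduction. Periodic operators and algebraic curves of Bloch functions}

Consider in $\bR^2$ the operator
\begin{equation}\label{L}
L=(-i\nabla-A)^2+V,\qquad B=\dd_1A_2-\dd_2A_1 .
\end{equation}
Here $A$ and $V$ are smooth, real and periodic with a lattice $\Lambda$, so the magnetic flux is zero. We use the gauge $A=(-\dd_2\Phi,\dd_1\Phi)$, $B=\Delta\Phi$, with $\Phi$ real and periodic. We call $L$ {\bf purely electric} if $A=0$, and {\bf purely magnetic} if
$$V=-\theta B,\qquad -1\le\theta\le1 .$$
The value $\theta=0$ describes a spinless particle. The values $\theta=\pm1$ give the two spin sectors of the Pauli operator. The reflection $x_2\to-x_2$ changes the signs of $B$ and $\theta$, so the case $\theta=-1$ can be omitted.

In one dimension, the Bloch functions of a finite-gap potential form an algebraic curve, on which the energy $E$ is a nonconstant meromorphic function (see \cite{DMN}). In two dimensions the complex Bloch functions form a surface. Dubrovin, Krichever and Novikov \cite{DKN} constructed operators for which one level $E=\const$ of this surface is an algebraic curve. Veselov and Novikov \cite{VN} selected the purely electric ones among them. The ground level $E=0$ of the Pauli operator is explicitly solvable \cite{AC,DN}. Grinevich, Mironov and Novikov \cite{GMN1} described it by reducible curves $\Gamma'\cup\Gamma''$. For genus zero, their smooth periodic operators are those for which $c=e^{2\Phi}$ is a trigonometric polynomial.

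The same authors looked for curves along which the energy varies. They obtained such curves from stationary Manakov triples, and showed that in this family the operator is self-adjoint only in trivial cases \cite[Corollary 3]{GMN2}. This led to their {\bf Conjecture} \cite{GMN1,GMN2}: for a smooth periodic self-adjoint operator, every algebraic curve of Bloch functions lies in a level $E=\const$, except in cases reducible to one variable.

The closest earlier theorem is due to Feldman, Kn\"orrer and Trubowitz \cite{FKT}. If the {\it whole} Bloch surface of a real periodic operator $-\Delta+V$ is algebraic, then $V$ is a sum of one-dimensional finite-gap potentials in perpendicular directions. We assume only that the surface contains {\it one} algebraic curve, and we also treat magnetic fields.

By an {\it algebro-geometric curve} we mean a family of Bloch functions $\psi(x,P)$ which is a Baker--Akhiezer function of $P$. That is, $\psi$ is determined up to a factor by its poles, its exponential singularities and its gluing conditions. The precise definition is in Section 2. Put $z=x_1+ix_2$.

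\medskip
{\bf Theorem 1.} {\it Let $L$ be purely magnetic, and suppose that $B$ is not a function of one linear coordinate.

a) If $|\theta|<1$, then $L$ has no algebro-geometric curves.

b) If $\theta=1$, then every algebro-geometric curve lies in the ground level $E=0$. On each of its components, either
\begin{equation}\label{inst}
\psi=C(P)\,e^{-\Phi}e^{\kappa(P)z},
\end{equation}
or $e^{2\Phi}=\sum_jc_je^{\pi_jz-\kappa_j\bar z}$ is a trigonometric polynomial and
\begin{equation}\label{trig}
\psi=C(P)\,e^{-\Phi}e^{\kappa(P)\bar z}\sum_j\frac{c_je^{\pi_jz-\kappa_j\bar z}}{\kappa(P)-\kappa_j}.
\end{equation}
Here $\kappa(P)$ is a meromorphic function on the component.}

\medskip
The family (\ref{inst}) exists for every $\Phi$. So the trigonometric operators of \cite{GMN1} are the only smooth periodic Pauli operators with any further curve, apart from one-dimensional fields.

\medskip
{\bf Theorem 2.} {\it The operator $-\Delta+V$ has an algebro-geometric curve with nonconstant energy on some component if and only if, in suitable orthonormal coordinates,
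$$V=V_1(x_1)+V_2(x_2),$$
where $V_1$ is a finite-gap (possibly constant) potential.}

\medskip
We do not prove the Conjecture in its widest reading. Operators with independent electric and magnetic fields are not treated. Neither are algebraic curves which carry no Baker--Akhiezer function.

The proofs continue $B$ and $V$ to complex $x$ and study their poles. The principle that the poles of an integrable potential lie on hyperplanes and satisfy ``locus equations'' comes from Duistermaat and Gr\"unbaum \cite{DG}, Chalykh, Feigin and Veselov \cite{CFV}, and Berest and Veselov \cite{BV}. Here the equations have to be extracted from a single curve of solutions. Reality and smoothness are then used to exclude all configurations of poles except rectangular ones. Singular potentials behave differently: the elliptic Calogero--Moser operators have algebraic families of Bloch functions and are not separable (see \cite{CEO}).

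\section{The spectral data. Continuation to complex $x$}

The product $v\cdot v'$ on $\bC^2$ is bilinear, $v^2=v\cdot v$, and $v^\perp=(-v_2,v_1)$. A direction $\omega$ is {\it isotropic} if $\omega^2=0$. It is {\it real} if it is proportional to a real vector, and {\it rational} if it is proportional to a vector of $\Lambda$. Periodic functions are expanded in $e^{i\gamma\cdot x}$, $\gamma\in\Lambda^*$, and $\langle f\rangle$ is the mean value.

\subsection{Baker--Akhiezer functions}

The {\bf spectral data} consist of:
\begin{enumerate}
\item A compact Riemann surface $\Gamma$, possibly disconnected, with finitely many ``infinite'' points $\infty_a$, at least one on each component.
\item At each $\infty_a$, a local parameter $1/\kappa$ and a nonzero vector polynomial $K_a(\kappa)\in\bC^2[\kappa]$ with $K_a(0)=0$.
\item A divisor $D$ on $\Gamma$.
\item Finitely many homogeneous linear conditions on the Laurent coefficients at finitely many points other than the $\infty_a$.
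\end{enumerate}
For $x\in\bC^2$ let $\cB(x)$ be the space of functions $f$ with the following properties. Each $f$ is meromorphic outside the $\infty_a$, and $e^{-K_a\cdot x}f$ is meromorphic at $\infty_a$. The poles are bounded by $D$, and the conditions 4 hold. These conditions account for singular and reducible curves.

\medskip
{\bf Definition.} An {\it algebro-geometric curve} of $L$ consists of spectral data with $\dim\cB(x)=1$ for at least one $x\in\bR^2$, together with a function $\psi(x,\cdot)\in\cB(x)$, $x\in\bR^2$. We require that $\psi$ be smooth in $x$, not identically zero on any component of $\Gamma$, and that
$$L\psi=E(P)\psi,\qquad \psi(x+\lambda,P)=M_\lambda(P)\psi(x,P)\quad(\lambda\in\Lambda).$$

This includes the smooth periodic operators of \cite{DKN,VN,GMN1} with their data. The function $E=L\psi/\psi$ is meromorphic on $\Gamma$, with poles only at the $\infty_a$.

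\medskip
{\bf Example 1.} Let $V=V_1(x_1)+V_2(x_2)$ with $V_1$ finite-gap. Multiply the Baker--Akhiezer function of $V_1$ by a fixed Bloch function of $V_2$. This gives a curve with nonconstant energy and proves the ``if'' part of Theorem 2. Similarly, for $\theta=1$ and $\Phi=\Phi(x_1)$, the operator acts on functions of $x_1$ as $-\dd_1^2+\Phi'^2-\Phi''$, which can be finite-gap. So the exception in Theorem 1 is needed.

\medskip
Let $\cE$ be the ring of entire functions on $\bC^2$ with $|G(x)|\le\exp C(1+|x|^2)$ for some $C$.

\medskip
{\bf Proposition 1.} {\it There is a function $\Psi(x,\cdot)\in\cB(x)$, $x\in\bC^2$, which differs from $\psi$ on a dense open subset of $\bR^2$ by a nonzero factor depending only on $x$. It belongs to $\cE$ in the variable $x$, locally uniformly in $P$ away from $D$ and the $\infty_a$.}

\medskip
{\it Proof.} Let $\dim\cB(x^0)=1$, $x^0\in\bR^2$. Drop the conditions 4 and enlarge $D$ so that, by the Riemann--Roch theorem, the resulting space $\cB^+(x)$ has constant dimension. The theta-functional formula for Baker--Akhiezer functions \cite{K,D} gives elements of $\cB^+(x)$ of class $\cE$ which form a basis at $x^0$. (On a component of genus $g$, impose zeros at generic points until the degree drops to $g$, and vary the set of these points.) They form a basis for generic $x$ as well.

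In this basis $\cB(x)$ is the kernel of a matrix with entries in $\cE$. The generic dimension of the kernel is at most 1, by semicontinuity. It is at least 1 because $\psi\not\equiv0$. So Cramer's rule gives $\Psi$. By unique continuation, $\psi(x,\cdot)\ne0$ on a dense open set of real $x$. $\square$

\subsection{Expansion at an infinite point}

Fix $\infty_a$. Let $m$ be the degree of $K_a$ and $\omega$ its leading coefficient. We call $\omega$ the {\it direction} of $\infty_a$ and put $X=\omega\cdot\nabla$. Comparing the leading powers of $\kappa$ in the Bloch condition, we see that $M_\lambda e^{-K_a\cdot\lambda}$ is holomorphic and nonzero at $\infty_a$. Hence
\begin{equation}\label{exp}
\psi=\kappa^\nu e^{k(\kappa)\cdot x}(\xi_0+\xi_1\kappa^{-1}+\dots),\qquad k=K_a+O(1),
\end{equation}
with smooth periodic $\xi_j$ and $\xi_0\not\equiv0$. We are free to shift $k$ by $i\Lambda^*$.

The vector $\bp=\nabla\log\psi-iA$ satisfies the Riccati system
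\begin{equation}\label{ric}
\dv\bp+\bp^2=V-E,\qquad\curl\bp=-iB .
\end{equation}
Near $\infty_a$ we have
\begin{equation}\label{p}
\bp=k+\bp_0+\nabla\log U,\qquad U=\sum_{j\ge0}\frac{\xi_j}{\xi_0}\kappa^{-j}=\exp\sum_{j\ge1}w_j\kappa^{-j},
\end{equation}
where $\bp_0=\nabla\log\xi_0-iA$. The terms of order $\kappa^m$ in (\ref{ric}) give
\begin{equation}\label{p0}
\omega\cdot\bp_0=\const .
\end{equation}
Thus $X\xi_0=(\const+i\omega\cdot A)\xi_0$. If $\omega$ is real, the zero set of $\xi_0$ is a nowhere dense union of lines parallel to $\omega$. It is empty if $\omega$ is irrational. If $\omega$ is not real, the equation is solved by Fourier series, and $\xi_0$ has no zeros.

Put $\hat\Psi=\kappa^{-\nu}e^{-k\cdot x}\Psi$. It is holomorphic in $x\in\bC^2$ and small $1/\kappa$, and belongs to $\cE$ uniformly in $\kappa$. We have $U=\hat\Psi(x,\kappa)/\hat\Psi(x,\infty)$, so $U$ and all $w_j$ are meromorphic on $\bC^2$. Let $Y\subset\bC^2$ be an irreducible analytic curve. Let $d\ge0$ be the largest order of pole along $Y$ of the coefficients of $U$. Then, for generic large $\kappa$, the function $U(\cdot,\kappa)$ has order exactly $-d$ along $Y$.

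We call the data {\bf one-dimensional} if all coefficients of all $K_a$ are proportional to one vector $\omega$. Otherwise they are {\bf two-dimensional}.

For one-dimensional data, $\cB(x)$ depends only on $t=\omega\cdot x$, and we take $\Psi=\Psi(t,P)$. Divide $\Psi$ by its leading coefficient at $\infty_a$. Then $\bp=\br+\omega\Psi'/\Psi$, where $\br=\bp_0+\const$. By (\ref{ric}) and (\ref{p0}), on a dense open subset of $\bR^2$,
\begin{equation}\label{one}
\omega\cdot\br=\const,\qquad \dv\br+\br^2-V=H(t),
\end{equation}
with the meromorphic function $H=-E-(\omega^2\Psi''+2(\omega\cdot\br)\Psi')/\Psi$.

\subsection{Two-dimensional data}

{\bf Proposition 2.} {\it Let the data be two-dimensional.

a) The functions $B$, $V$, and $\bp_0$ at every $\infty_a$, are meromorphic on $\bC^2$. Moreover, $B$ and $V$ are holomorphic in a tube $|\im x|<h_0$.

b) Let $F$ be a derivative of $B$ or $V$ of any order $\ge0$. If $F$ is holomorphic in a domain $|\im x_2|<h$, then it does not depend on $x_1$. In particular, if $F$ is entire, it is constant.}

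\medskip
{\it Proof.} Fix a generic point $P_0$ and put $f=\Psi(\cdot,P)/\Psi(\cdot,P_0)$. Subtracting the equations (\ref{ric}) at $P$ and $P_0$, we get
\begin{equation}\label{lin}
2\,\bp(P_0)\cdot\nabla\log f=E(P_0)-E(P)-\Delta f/f .
\end{equation}
We choose two points $P',P''$ depending on a large number $R$. If some $K_a$ is not parallel to its leading coefficient, take $\kappa=R$ and $\kappa=2R$ near $\infty_a$. Otherwise take $\kappa=R$ near two infinite points with different directions. In both cases
\begin{equation}\label{det}
|\det(k',k'')|\ge\const\cdot R\,(|k'|+|k''|).
\end{equation}
For fixed generic $x$ we have $\nabla\log f=k+O(1)$. So the two equations (\ref{lin}) are independent, and they express $\bp(P_0)$ through quotients of functions from $\cE$. By (\ref{ric}) and (\ref{p}), the same holds for $B$, $V$ and $\bp_0$.

A quotient $F_1/F_2$ of holomorphic germs which is smooth on $\bR^2$ is holomorphic. Indeed, $F_2$ divides $F_1$ as a formal series, and hence as a convergent series. By periodicity, this proves a).

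By the Appendix, $F$ grows at most polynomially on the set $x_1\in\bC$, $x_2\in\bR$. Shifting the contour in $\im x_1$ shows that its Fourier coefficients with $\gamma_1\ne0$ vanish. $\square$

\medskip
The polar sets of $B$ and $V$ are invariant under $\Lambda$ and under complex conjugation. They contain no line with a non-real direction, since such a line meets $\bR^2$. Hence the normal to a component $Y$ is not isotropic at a generic point. There we choose a local equation $\rho=0$ of $Y$ such that $n=\nabla\rho$ satisfies $n^2=1$ on $Y$. We write $v_n=v\cdot n$ and $v_t=v\cdot n^\perp$.

\medskip
{\bf Corollary.} {\it Let $G$ be $B$ or $V$. Suppose that its poles lie on lines $x_1=\const$ and $x_2=\const$, and that its polar parts on the first family are $\const/\rho^2$. Then $G=G_1(x_1)+G_2(x_2)$.}

\medskip
Indeed, $\dd_1\dd_2G$ is holomorphic for $|\im x_2|<h_0$, so it does not depend on $x_1$. Being an $x_1$-derivative of a periodic function, it vanishes.

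\section{The purely magnetic operators}

Let $V=-\theta B$, $-1<\theta\le1$, $B\not\equiv0$. Put $\dd=\dd/\dd z$, $\bd=\dd/\dd\bar z$ and $v_\pm=(v_1\mp iv_2)/2$, so that $v\cdot x=v_+z+v_-\bar z$ and $v^2=4v_+v_-$. Put also
$$u=e^\Phi\psi,\quad\beta=2\dd\Phi,\quad\varepsilon=E/4,\quad h=\tfrac14(1-\theta)B=\tfrac12(1-\theta)\bd\beta .$$
The components of $\bp$ are $p_+=\dd\log u-\beta$ and $p_-=\bd\log u$, and (\ref{ric}) becomes
\begin{equation}\label{ric2}
\dd p_-+p_+p_-+\varepsilon=h,\qquad\dd p_--\bd p_+=B/2 .
\end{equation}
If $\omega$ is not isotropic, (\ref{p0}) gives
\begin{equation}\label{g}
\bp_0=\const\cdot\omega+g\,\omega^\perp,\qquad B=iXg ,
\end{equation}
and the same form is valid for $\br$.

\subsection{One-dimensional data}

We show that either $B$ depends on one variable, or $\theta=1$ and $E=0$.

\medskip
{\it Case 1: $\omega$ is isotropic.} Let $\omega_-=0$. Then $r_-$ is constant and $H$ is a function of $z$. Applying $\bd$ to (\ref{one}), we get
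$$2r_-B+(1-\theta)\bd B=0 .$$
Unless $\theta=1$ and $r_-=0$, this allows at most one Fourier mode. That is impossible for a real $B\not\equiv0$ with zero mean. In the remaining case $p_-=0$, so $E=0$ by (\ref{ric2}). This applies on every component. The case $\omega_+=0$ becomes the previous one after reflection, with $-\theta<1$ in place of $\theta$, and is therefore impossible.

\medskip
{\it Case 2: $\omega$ is neither isotropic nor real.} Now $g$ is smooth and periodic. So is $H(\omega\cdot x)$, which is therefore constant. Equation (\ref{one}) reads
$$Zg+\omega^2g^2=\const,\qquad Z=\omega^\perp\cdot\nabla+i\theta X .$$
Applying $X$, we get $ZB+2\omega^2gB=0$.

If the direction of $Z$ is not real, $B$ is locally the product of a nonvanishing function and a function holomorphic in a suitable complex coordinate. Its zeros are then isolated. This is impossible, since $B$ is real and changes sign.

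Let $Z=z_0\dd_s$ with a real direction $s$. On each line in this direction, $B$ either vanishes identically or has no zeros. In the second case $y=\dd_s\log|B|=-2\omega^2g/z_0$ is real and satisfies $y'=y^2/2+\const$. It is monotone and almost periodic, hence constant. It is zero because $B$ is bounded. So $\dd_sB=0$ everywhere.

\medskip
{\it Case 3: $\omega$ is real.} We may take $\omega=(1,0)$. Then
\begin{equation}\label{real}
\dd_2g+g^2+\theta B=H(x_1)+\const,\qquad\dd_1g=-iB .
\end{equation}
If $\omega$ is irrational, $g$ is smooth, and $\re g$ is a constant $f$. For $a=-\im g$, the imaginary part of (\ref{real}) gives $\dd_2(\dd_2a+2fa)=0$. By periodicity $\dd_2a=0$, so $B=\dd_1a$ depends only on $x_1$.

Let $\omega$ be rational. Then $B$ has zero mean on horizontal lines. Let $a$ be its real $x_1$-primitive with zero mean on these lines. We have $g=-ia+f(x_2)$. Here $2\re f=w'/w$, where $w(x_2)=e^{Cx_2}|\xi_0(0,x_2)|^2$ for a real constant $C$. By the equation for $\xi_0$, $w(x_2+T)=Mw(x_2)$ for some $T,M>0$. Subtract from (\ref{real}) its mean $\langle\cdot\rangle_1$ in $x_1$, and separate the imaginary and real parts:
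$$\dd_2(wa)=h_1(x_1)\,w,\qquad\theta\dd_1a+2(\im f)\,a-(a^2-\langle a^2\rangle_1)=h_2(x_1).$$
The function $a$ is bounded. If $M=1$, the first equation forces $h_1=0$. If $M\ne1$, we integrate it from the end where $w$ decays. In both cases $a=a_1(x_1)a_2(x_2)$ with $a_1$ nonconstant.

The functions $a_1'$, $a_1$ and $a_1^2-\langle a_1^2\rangle$ are linearly independent, since $a_1'$ is orthogonal to the other two. So the second equation shows that $a_2^2$ is constant. By continuity $a_2$ is constant, and $B=B(x_1)$.

\subsection{Two-dimensional data with a non-isotropic direction}

We show that $B$ depends on one variable. Fix an infinite point with $\omega^2\ne0$. The real symmetric matrix $S=\re(\omega\bar\omega^{T})$ is not scalar.

\medskip
{\bf Proposition 3.} {\it Every component $Y$ of the polar set of $B$ is a line, whose normal is an eigenvector of $S$. If $Y$ is not parallel to $\omega$, the polar part of $B$ on it is $\const/\rho^2$.}

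\medskip
{\it Proof.} If $Y$ is a line parallel to $\omega$ or $\bar\omega$, then $\omega$ is real and the claim is clear. Otherwise put $\zeta=\omega_t/\omega_n$ and $\tilde\zeta=\bar\omega_t/\bar\omega_n$ at a generic point of $Y$. Here $\bar\omega_n=\bar\omega\cdot n$ and $\bar\omega_t=\bar\omega\cdot n^\perp$; the frame is not conjugated.

By (\ref{g}), $g$ has a pole on $Y$. This pole is simple, since otherwise the term $\omega^2g^2$ in (\ref{ric}) could not cancel. So $B\sim-\sigma/\rho^2$ with $\sigma\ne0$, and by (\ref{p}) and (\ref{g})
$$\bp\sim(r\,n-i\sigma\,n^\perp)/\rho,\qquad r=i\zeta\sigma-d .$$
The leading term of (\ref{ric}) is
\begin{equation}\label{ind}
r^2-r=\sigma^2+\theta\sigma .
\end{equation}
Now use that $B$ is real. Write (\ref{ind}) on the conjugate component $\bar Y$ and conjugate it. We find that $r'=-i\tilde\zeta\sigma-d'$ also satisfies (\ref{ind}), for some integer $d'\ge0$. Hence $r=r'$ or $r+r'=1$. That is,
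$$\text{(i)}\quad i\sigma(\zeta+\tilde\zeta)=d-d'\qquad\text{or}\qquad\text{(ii)}\quad i\sigma(\zeta-\tilde\zeta)=1+d+d' .$$

The equality $\zeta+\tilde\zeta=0$ means $n^\perp\cdot Sn=0$, which is the first claim. Suppose that it fails. Then (i) or (ii) expresses $\sigma$ rationally through the direction $n$, and (\ref{ind}) becomes an algebraic equation for $n$. If $Y$ is a line, $n$ is real. If not, this equation has infinitely many solutions, so it also holds for generic real $n$. In either case we get a solution with
$$\tilde\zeta=\bar\zeta,\qquad\re\zeta\ne0,\qquad\sigma\ne0 .$$

In case (i), $\sigma=iy$ with $y$ real, and $d\ne d'$. We have $\re r=-(d+d')/2<0$ and $\im r=-y\im\zeta$. The imaginary part of (\ref{ind}) gives $(1+d+d')\im\zeta=\theta$, so $|\im\zeta|\le1$. The real part gives
$$(\re r)^2-\re r=y^2\big((\im\zeta)^2-1\big)\le0 ,$$
which contradicts $\re r<0$.

In case (ii), $\sigma$ is real, and
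$$(r-\tfrac12)^2=\sigma^2+\theta\sigma+\tfrac14\ge(|\sigma|-\tfrac12)^2\ge0 .$$
So $r$ is real. But $\im r=\sigma\re\zeta\ne0$, again a contradiction.

Finally, on a line, (\ref{ind}) is a quadratic equation for $\sigma$ with constant coefficients and leading coefficient $1+\zeta^2\ne0$. So the residue of $g$ is constant, and $B=iXg$ has the stated polar part. $\square$

\medskip
Take the eigenvectors of $S$ as coordinate axes, so that the lines $x_1=\const$ are not parallel to $\omega$. By the Corollary, $B=B_1(x_1)+B_2(x_2)$. Suppose that both terms are nonconstant. Then both axes are rational.

If $\omega$ is real, it is directed along the first axis. By (\ref{g}), $B$ has zero mean on horizontal lines. So $B_2$ is constant, a contradiction.

Let $\omega$ be non-real. Then $\omega_1\omega_2\ne0$, and $g$ and the $w_j$ are smooth periodic functions on $\bR^2$. On periodic functions, $X$ annihilates only the constants. So $g=g_1(x_1)+g_2(x_2)$ and $\dd_1\dd_2\bp_0=0$.

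For $0<j<m$, the coefficient of $\kappa^{m-j}$ in (\ref{ric}) expresses $Xw_j$, up to a constant, linearly through $\bp_0$ and the $\nabla w_i$ with $i<j$. By induction $\dd_1\dd_2w_j=0$ for $j<m$. The coefficient of $\kappa^0$ then gives
$$X(\dd_1\dd_2w_m)=-\omega^2g_1'(x_1)\,g_2'(x_2).$$
The function $w_m$ is meromorphic, so the left side has no residues on generic complex lines with direction $\omega$.

By Proposition 2, $B_1$ has a pole, so $g_1$ has a simple pole. There the residue of the right side is a nonzero multiple of $g_2''(x_2)$. Hence $g_2''=0$, and $B_2$ is constant. This contradiction shows that $B$ depends on one variable.

\subsection{Two-dimensional data with isotropic directions only}

By Proposition 2, $B$ has a polar component $Y$. It is not an isotropic line, so $\dd\rho$ and $\bd\rho$ are generically nonzero on $Y$.

Consider an infinite point with $\omega_-=0$. By (\ref{p0}), $\bd\log(e^\Phi\xi_0)$ is constant. After a shift of $k$ we may assume that $e^\Phi\xi_0$ is constant. Then
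$$p_+=k_+-\beta+\dd\log U,\qquad p_-=k_-+\bd\log U .$$
So $\beta$ is meromorphic, with a pole of some order $l\ge1$ along $Y$. Compare the leading terms in the first equation (\ref{ric2}):
\begin{align}
l\ge2:&\qquad d+\tfrac l2(1-\theta)=0;\label{a}\\
l=1,\ \ \beta\sim\mu\,\dd\rho/\rho:&\qquad d(d+1)=-\mu\big(d+\tfrac12(1-\theta)\big).\label{b}
\end{align}
For $\theta<1$ this forces $l=1$ and $\mu<0$. Thus {\bf the coefficient of $1/\rho^2$ in $B=2\bd\beta$ is positive}.

\medskip
{\bf Proposition 4.} {\it At such an infinite point $k_-$ is bounded. If $\theta=1$, then $E=0$ on its component.}

\medskip
{\it Proof.} Assume the contrary. Then either $h=0$ or $h=o(k_-)$, and $k_-$, $\varepsilon$ are not both identically zero. The periodic function $U$ satisfies
$$k_+\bd U+k_-\dd U+\dd\bd U-\beta\bd U+(\lambda-k_-\beta-h)U=0,\qquad\lambda=k_+k_-+\varepsilon .$$
Write $U/\langle U\rangle=1+\delta T+o(\delta)$, where $\delta$ is a negative power of $\kappa$, $T\not\equiv0$ and $\langle T\rangle=0$. If $U$ does not depend on $x$, put $\delta=0$. Since $k_-=o(k_+)$,
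$$k_+\delta\,\bd T+\lambda-k_-\beta=o(|k_+\delta|+|\lambda|+|k_-|).$$
The three scalars $k_+\delta$, $\lambda$, $k_-$ are meromorphic at $\kappa=\infty$ and are not all zero. Dividing by the dominant one, we get a nontrivial linear relation between $\bd T$, $1$ and $\beta$. The functions $\bd T$ and $\beta$ are nonzero and have zero mean. Hence $\beta=\const\cdot\bd T$.

The function $T$ is a linear combination of coefficients of $U$, so it is meromorphic. It must have a pole along $Y$. Therefore $d\ge1$ and $l\ge2$, which contradicts (\ref{a}). $\square$

\medskip
Let $|\theta|<1$. By reflection, at a point with $\omega_+=0$ the component $k_+$ is bounded, and the coefficient of $1/\rho^2$ in $B$ is {\it negative}. So all infinite points are of the same type, and each $K_a$ is parallel to its leading coefficient. The data are then one-dimensional, a contradiction. This proves Theorem 1a.

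Let $\theta=1$. The equation for $u$ is
\begin{equation}\label{pauli}
\dd(e^{-2\Phi}\bd u)+\varepsilon e^{-2\Phi}u=0 .
\end{equation}
At a point with $\omega_+=0$ we use the Laplace transform $u^\sharp=e^{-2\Phi}\bd u$. It satisfies (\ref{pauli}) with $\dd$, $\bd$ interchanged and $\Phi$ replaced by $-\Phi$. Its normalized series is $U^\sharp=p_-U/k_-=1+O(1/\kappa)$. Like $U$, this is a function holomorphic in $(x,1/\kappa)$ divided by an entire function of $x$. So (\ref{a}), (\ref{b}) and the proof of Proposition 4 apply to $u^\sharp$. Hence $E=0$ on every component.

\subsection{The ground level}

It remains to describe a component on which $\theta=1$ and $E=0$. An entire Bloch function of one complex variable is an exponential. So if $\bd u\equiv0$, we get (\ref{inst}). Otherwise (\ref{pauli}) gives
$$e^{-2\Phi}\bd u=C(P)e^{\kappa(P)\bar z},$$
where $C$ has finitely many zeros. In both cases $\kappa(P)$ is meromorphic. It is nonconstant, because the Bloch multipliers are nonconstant.

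Let $c_\gamma$ and $u_\gamma(P)$ be the Fourier coefficients of $e^{2\Phi}$ and $e^{-\kappa\bar z}u$. Then
$$(\kappa(P)+i\gamma_-)\,u_\gamma(P)=C(P)\,c_\gamma .$$
For all but finitely many $\gamma$, the function $\kappa$ takes the value $-i\gamma_-$ at a finite point where $u$ is regular and $C\ne0$. For these $\gamma$ we get $c_\gamma=0$. Thus $e^{2\Phi}$ is a trigonometric polynomial, and $\psi$ has the form (\ref{trig}). Theorem 1 is proved.

\medskip
{\bf Example 2} (see \cite[Section 3.1]{GMN1}). Every positive trigonometric polynomial occurs. Take two spheres, with (\ref{trig}) on the first and (\ref{inst}) on the second, and $C=1$. Require that the function on the first sphere be $e^{\kappa\bar z}O(1/\kappa)$ at infinity, and that its residue at $\kappa_j$ be $c_j$ times the value on the second sphere at $\pi_j$. Then $\dim\cB(x)=1$.

\section{The purely electric operators}

Let $A=0$. For one-dimensional data $\br$ is a gradient, so $X\br=0$ by (\ref{one}). Hence $X(\omega^\perp\cdot\nabla)V=0$. The Fourier coefficients of $V$ are supported on two perpendicular lines, and $V$ is separable.

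From now on the data are two-dimensional, and $E$ has a pole at some infinite point.

At any infinite point, shift $k$ so that $\langle\xi_0\rangle\ne0$. The series $\xi=\sum\xi_j\kappa^{-j}$ satisfies
$$\Delta\xi+2k\cdot\nabla\xi+(k^2+E)\xi=V\xi .$$
Its mean value gives $k^2+E=O(1)$. Its other Fourier coefficients give $(k\cdot\gamma)\,\xi_\gamma=O(1)$. Therefore
\begin{equation}\label{inv}
X\xi_j=0\quad\text{for }j<m .
\end{equation}
Moreover, $\xi_0$ is constant if $k\cdot\gamma$ is unbounded for every $\gamma\ne0$. This happens whenever $K_a$ is not parallel to $\omega$.

Let $Y$ be a component of the polar set of $V$. There is an infinite point at which $\bp_0$ has no pole along $Y$. Indeed, by (\ref{inv}) the poles of $\bp_0$ are lines parallel to $\omega$. Since the data are two-dimensional, either two directions occur, or some $\xi_0$ is constant. Substituting (\ref{p}) into (\ref{ric}) at this point, we find
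\begin{equation}\label{dd}
V=d(d+1)/\rho^2+O(1/\rho),\qquad d\ge1 .
\end{equation}

\subsection{The poles lie on lines}

Let $x^*$ be a generic point of $Y$. In orthonormal coordinates centred at $x^*$, write $Y$ as $\tau=0$, where $\tau=x_n-\chi x_t^2/2+O(x_t^3)$. Then $V=d(d+1)(\nabla\tau)^2/\tau^2+V_{-1}/\tau$ with $V_{-1}$ holomorphic. The residue $R(e)$ of $V(x^*+te)$ at $t=0$ is given by
\begin{equation}\label{res}
e_nR(e)=V_{-1}(x^*)+d(d+1)\,\chi\left(\frac{e^2}{e_n^2}-1\right).
\end{equation}

Take any infinite point whose direction $\omega$ is transversal to $Y$ at $x^*$. Choose a vector $\omega'$ independent of $\omega$, and write
$$k=k_\parallel\,e,\qquad e=\omega+\delta\omega',\qquad\delta\to0 .$$
Let $W=\log\xi_0+\log U$, so that $2k\cdot\nabla W+\Delta W+(\nabla W)^2=V-E-k^2$. Integrate this over a small fixed circle $|t|=t_0$ in the line $x^*+te$. By (\ref{inv}), the terms of $W$ of order greater than $\kappa^{-m}$ are holomorphic near $x^*$. The other terms are single-valued on the circle. Hence
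\begin{equation}\label{loop}
2\pi iR(e)=\oint\big(\Delta W+(\nabla W)^2\big)\,dt=O(\kappa^{-m}).
\end{equation}
In particular $R(\omega)=0$.

Suppose that $Y$ is not a line. Then generically $\chi\ne0$, every fixed direction is transversal to $Y$, and $n$ takes infinitely many values. There are three cases.

\medskip
1. {\it Two different directions $\omega,\tilde\omega$ occur, not both isotropic.} By (\ref{res}), $\omega^2(\tilde\omega\cdot n)^2=\tilde\omega^2(\omega\cdot n)^2$ for all $n$. This is impossible.

\medskip
2. {\it Some $K_a$ is not parallel to its direction $\omega$.} Then $\kappa^{-m}=o(\delta)$, so $R(\omega+\delta\omega')=o(\delta)$. Differentiating (\ref{res}) in $\delta$, we get $(\omega\cdot\omega')(\omega\cdot n)=\omega^2(\omega'\cdot n)$ for all $n$. This forces $\omega^2=\omega\cdot\omega'=0$, which is impossible.

\medskip
3. {\it All directions are isotropic.} Take an infinite point where $E$ has a pole, and put $\omega'=\bar\omega$, $X'=\omega'\cdot\nabla$. Since $k^2=\const\cdot k_\parallel^2\delta$ is unbounded, $\kappa^{-2m}=o(\delta)$. By (\ref{inv}) the $\xi_j$ with $j<m$ are constant, so $\nabla W=O(\kappa^{-m})$. Also $\Delta=\const\cdot(e\cdot\nabla-\delta X')X'$. The integral in (\ref{loop}) is therefore $O(\delta\kappa^{-m})+O(\kappa^{-2m})=o(\delta)$. We get the same contradiction as in case 2.

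\medskip
So {\bf all poles of $V$ lie on lines with real directions}.

\subsection{The locus equation}

Fix one infinite point, with direction $\omega$. Let $\ell$ be a polar line not parallel to $\omega$, and let $s$ be the coordinate along it. By (\ref{res}) and $R(\omega)=0$, there is no simple pole on $\ell$:
$$V=d(d+1)/\rho^2+v_0(s)+v_1(s)\rho+\dots$$

{\bf Proposition 5.} $v_1\equiv0$.

\medskip
{\it Proof.} Near a generic point of $\ell$, the function $e^{k\cdot x+W}$ is a meromorphic solution of $L\psi=E\psi$. Expand it as $\sum_{j\ge0}\varphi_j(s,\kappa)\rho^{j-d}$. Up to a power of $\kappa$, we have $\varphi_0=e^{k_ts}(\varphi(s)+O(1/\kappa))$, and we may assume $\varphi(s)\ne0$. The equation gives
$$j(2d+1-j)\varphi_j=(\dd_s^2+E-v_0)\varphi_{j-2}-v_1\varphi_{j-3}-v_2\varphi_{j-4}-\dots$$
Put $N=k_t^2+E=-k_n^2+O(1)$. Since $\omega_n\ne0$, we have $|k|=o(N)$. So, to leading order, $\dd_s^2+E$ acts as multiplication by $N$. Now $\varphi_1=0$, and by induction
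$$\varphi_{2i}=(a_i+o(1))N^i\varphi_0,\qquad\varphi_{2i+1}=-(b_iv_1+o(1))N^{i-1}\varphi_0\qquad(i<d).$$
Here $a_0=1$, $b_0=0$, and
$$2i(2d+1-2i)\,a_i=a_{i-1},\qquad(2i+1)(2d-2i)\,b_i=a_{i-1}+b_{i-1}.$$
Thus $a_i>0$ and $b_i\ge0$. For $j=2d+1$ the left side of the recursion vanishes, and we obtain $(a_{d-1}+b_{d-1})v_1=0$. $\square$

\medskip
Let other polar lines $\ell_j$ cross $\ell$ at the point $s=0$, at angles $\alpha_j\in(0,\pi)$. Subtract from $V$ the double poles (\ref{dd}) of all lines through this point. Near the point, the remainder has at most a simple pole, along the line parallel to $\omega$ if there is one. Its contribution to $v_1$ is $O(s^{-2})$. So the coefficient of $s^{-3}$ in $v_1$ gives
\begin{equation}\label{locus}
\sum_jd_j(d_j+1)\frac{\cos\alpha_j}{\sin^3\alpha_j}=0 .
\end{equation}

\subsection{Reality and separation of variables}

We now use a descent of the kind familiar from reflection groups.

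A polar line has an equation $n\cdot x=C$ with $n$ real. Its {\it trace} is the real line $n\cdot y=\im C$ in the plane $y=\im x$. No trace passes through the origin, because $V$ is smooth. The set of traces is symmetric under $y\to-y$, because $V$ is real. It is locally finite, because $V$ is periodic and meromorphic.

Call a point {\it oblique} if two polar lines cross there at an angle different from $\pi/2$. Suppose that oblique points exist, and choose one, $x^*$, with the smallest $|\im x^*|$. The traces of the polar lines through $x^*$ cut the plane into sectors with vertex $y^*=\im x^*$. Let $\ell_1,\ell_2$ bound the sector containing the origin, and let $\alpha$ be its angle.

One of these two lines, say $\ell_1$, is not parallel to $\omega$, so (\ref{locus}) holds for it. Measure the angles from $\ell_1$ across the sector. Then all $\alpha_j$ lie in $[\alpha,\pi)$. If $\alpha\ge\pi/2$, all terms of (\ref{locus}) are nonpositive, so all of them vanish. Then only two perpendicular lines pass through $x^*$, which is not the case. Hence $\alpha<\pi/2$.

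Let $\eta_1,\eta_2>0$ be the distances from the origin to the traces of $\ell_1,\ell_2$. The lines $\ell_1$ and $\bar\ell_2$ cross at an oblique point $x'$, and
$$|\im x'|^2=\frac{\eta_1^2+\eta_2^2-2\eta_1\eta_2\cos\alpha}{\sin^2\alpha}<\frac{\eta_1^2+\eta_2^2+2\eta_1\eta_2\cos\alpha}{\sin^2\alpha}=|y^*|^2 .$$
This contradicts the choice of $x^*$.

So any two polar lines are parallel or perpendicular. Choose the axes along them, so that the lines $x_1=\const$ are not parallel to $\omega$. By the Corollary, $V=V_1(x_1)+V_2(x_2)$.

It remains to show, for data of either type, that one summand is finite-gap. We may assume that both are nonconstant, so both axes are rational. Take an infinite point, and number the axes so that $\omega_1\ne0$. Let $(T,0)\in\Lambda$, and let $\Delta_1$ be the Hill discriminant of $L_1=-\dd_1^2+V_1$ for the period $T$.

The functions $L_1^j\psi$ are Bloch solutions with the same $k(\kappa)$ and $E(\kappa)$. For each $\kappa$ they span a finite-dimensional space. So they are linearly dependent over the field of germs meromorphic at $\kappa=\infty$. Hence $L_1$ has an eigenvalue $E_1$ on their span which is meromorphic in a root of $1/\kappa$. It satisfies
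$$\Delta_1(E_1)^2-4=4\sinh^2(Tk_1).$$
Since $k_1$ has a pole, so does $E_1$. Thus $E_1$ is an unramified covering of a punctured neighbourhood of infinity. All large zeros of $\Delta_1^2-4$ therefore have even order, and $V_1$ is finite-gap. Theorem 2 is proved.

\section{Appendix: The growth of $B$ and $V$ in the complex domain}

We prove the estimate used in Proposition 2. It is an elementary substitute for Nevanlinna's lemma on the logarithmic derivative.

\medskip
{\bf Lemma.} {\it Let the data be two-dimensional, let $F$ be a derivative of $B$ or $V$, and let $0<h\le1$. If $F$ is holomorphic in the ball of radius $h$ about $x^*$, then $|F(x^*)|\le C(1+|x^*|)^C$, where $C$ does not depend on $x^*$.}

\medskip
{\it Proof.} Let $r=|x^*|+r_0$ with $r_0$ large. A {\it small ball} is a ball of radius $r^{-C}$ contained in $|x|\le r$. The constants $C$ may increase from line to line. We need two facts.

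\medskip
(A) {\it Let $f$ be holomorphic on a closed ball of radius $\delta$ about $a$, with $f(a)\ne0$ and $|f|\le e^M|f(a)|$, $M\ge1$. Then $|f|\ge|f(a)|/2$ on some ball of radius $\const\cdot\delta/M$ inside it.}

Indeed, let $x'$ maximize $|f(x)|e^{-2M|x-a|/\delta}$. Then $|x'-a|\le\delta/2$ and $|f(x')|\ge|f(a)|$. Also $|f|\le e|f(x')|$ within the distance $\delta/2M$ from $x'$. Now apply the Schwarz lemma.

\medskip
(B) {\it If $G\in\cE$ and $G(x_0)\ne0$, then the mean of $\log|G|$ over any small ball is at least $-r^C$.}

Indeed, $\log|G|-Cr^2$ is nonpositive and subharmonic on the ball $|x-x_0|\le2r$, which contains the small one. Its mean over the large ball is at least its value at $x_0$.

\medskip
Together, (A) and (B) show that each small ball contains another small ball on which $|G|\ge\exp(-r^C)$. The constants depend only on the radius of the first ball, on the constant in the definition of $\cE$, on $x_0$, and on a lower bound for $|G(x_0)|$.

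We know that $F=F_1/F_2$ with $F_1,F_2\in\cE$. The mean value inequality for $\log|F|$, together with (B) for $F_2$, gives $\log|F|\le r^C$ for $|x-x^*|\le h/2$. We may assume that $|F(x^*)|\ge1$. By (A) there is a small ball on which $|F|\ge|F(x^*)|/2$.

Take the points $P',P''$ of Proposition 2, and put
$$G=\Psi(\cdot,P_0)\,\hat\Psi(\cdot,P')\,\hat\Psi(\cdot,P'').$$
For a suitable fixed $x_0$, this function satisfies the above bounds {\it uniformly in large $R$}. So, inside our ball, there is a small ball on which each of the three factors lies between $\exp(-r^C)$ and $\exp(r^C)$ in modulus. Halve its radius. By the Borel--Carath\'eodory and Cauchy inequalities, the first and second derivatives of the logarithms of the factors are at most $r^{C_1}$, with $C_1$ independent of $R$.

Now take $R=r^{C_1+1}$. On the last ball, $\nabla\log f=k+O(r^{C_1})$ for $P=P',P''$. By (\ref{det}), the determinant of the two equations (\ref{lin}) is at least 1 in modulus. Their coefficients and right sides are at most $r^C$. Hence $|\bp(P_0)|\le r^C$ on this ball. By (\ref{ric}) and the Cauchy inequalities, $|F|\le r^C$ at its centre. Therefore $|F(x^*)|\le2r^C$. $\square$

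\end{document}
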